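\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hadamard rest frame vacua of Klein-Gordon fields of any mass on spatially flat FLRW spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cot\u aescu's rest frame vacuum separates the frequencies at zero momentum and carries the resulting constants unchanged to all other momenta. It exists only while the squared dynamical mass is positive, it is not a Hadamard state on de Sitter spacetime, and whenever it creates particles their density is infinite. We remove these three limitations by requiring each mode to have the least transition current into the antiparticle at rest, in mean square over a fixed time window. For any smooth scale factor, any mass $m\ge0$ and any preparation time, this selects a unique infrared finite Hadamard vacuum, which obeys the original rest frame conditions wherever they can be imposed. The spectrum of the created particles is maximal at rest, where it takes Cot\u aescu's value, and their density is bounded uniformly in time. The vacuum is stable if and only if the pressure of the gravitational sources is constant, so stability does not require energy conservation. We also prove that no Hadamard vacuum fixed by the geometry at a single instant can depend continuously and differentiably on the metric.
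\end{abstract}

\section{Introduction}

Cosmological particle creation (c.p.c.) is computed by comparing the vacua assigned to a free field at two epochs of an evolving universe \cite{P}. Its predictions depend on the rule which separates the positive and negative frequencies. A basic requirement on this rule is that it should give Hadamard states, whose short distance singularities allow one to renormalize the stress-energy tensor and all the other Wick polynomials \cite{Wald,Rad}.

On spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes, Cot\u aescu proposed to separate the frequencies in the rest frame of the particle. He applied this idea to the Dirac \cite{CD} and Klein-Gordon \cite{C} fields and, on de Sitter spacetime, to the Proca field \cite{CP}. His scalar rest frame vacuum (r.f.v.) is obtained by matching the zero momentum mode, at a time $t_0$, to a Minkowskian mode of dynamical mass $\hat m(t_0)$. He found that it is stable on de Sitter spacetime and that it creates particles on a Milne-type universe.

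This matching says nothing about moving particles. In Ref.~\cite{C} their integration constants are copied from the rest frame, so the Bogolyubov coefficients do not decay with the momentum. Moreover, no vacuum is obtained when $\hat m^2\le0$. This excludes the light fields on de Sitter spacetime and the earliest Milne-type epoch, while the massless field is left there as an open problem.

Other prescriptions control the large momenta but do not impose the rest frame conditions. The instantaneous vacuum of Agullo, Nelson and Ashtekar \cite{ANA} has fourth adiabatic order and exists only if certain inequalities hold. Olbermann's states of low energy \cite{O}, extended in Ref.~\cite{TB}, minimize a time averaged energy density and are Hadamard. Banerjee and Niedermaier \cite{BN} expressed them through the commutator function and showed that they are infrared finite for massless fields. There is one such state for each averaging window, and its zero momentum limit depends in general on that window.

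Here we borrow Olbermann's time averaging but minimize a different quantity, built from the rest mode itself. For a fixed window we obtain a Hadamard vacuum for every $t_0$, with no restriction on the mass or on the smooth scale factor. Its zero momentum limit is that of Ref.~\cite{C}, whatever the window. Our main observation is that the passage from rest to a momentum $p$ is a positive linear map of quadratic forms, and hence a contraction in the sense of Birkhoff \cite{Bir}. It follows that the c.p.c. at every momentum is bounded by the c.p.c. at rest. We also find all the spacetimes on which the vacuum is stable. This corrects the statement of Ref.~\cite{C} that only the Minkowski and de Sitter ones qualify, and connects it with the results of Parker and Raval on dust universes \cite{P,PR}.

The next section fixes the notation. In Sec.~3 we construct the vacuum and prove its regularity, and in Sec.~4 we derive the bounds on c.p.c. and the stability criterion. Section~5 shows why an instantaneous rule cannot replace the time average. The examples are treated in Sec.~6, followed by concluding remarks and an Appendix on large momenta.

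\section{Scalar modes and rest functions}

Let $ds^2=dt^2-a(t)^2d\vec x\cdot d\vec x$, where $a$ is smooth and positive on an open interval $D_t$, and let $t_c=\int dt/a$ be the conformal time. A minimally coupled scalar field of mass $m\ge0$ has the modes
\begin{equation}\label{mode}
f_{\vec p}(t,\vec x)=\frac{e^{i\vec p\cdot\vec x}}{[2\pi a(t)]^{3/2}}\,\F_p(t)\,,\qquad
\ddot\F_p+\Big(\frac{p^2}{a^2}+\Omega^2\Big)\F_p=0\,,
\end{equation}
where $p=|\vec p\,|$ and
\begin{equation}\label{Om}
\Omega^2=m^2-a^{-3/2}\frac{d^2a^{3/2}}{dt^2}=m^2+6\pi G\,P\,.
\end{equation}
Here $P=-(2\ddot a/a+\dot a^2/a^2)/8\pi G$ is the total pressure of the gravitational sources, including any cosmological constant.

For two solutions of the same momentum the product $(\F,\G)=i(\F^*\dot\G-\dot\F^*\G)$ is conserved. A vacuum is a family of solutions $\F_p$, $p>0$, normalized by $(\F_p,\F_p)=1$ and given up to constant phases. It is the Gaussian state in which each real component of the field has the two-point function
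\begin{equation}\label{W}
W(x,x')=\int d^3p\,f_{\vec p}(x)f_{\vec p}(x')^*\,.
\end{equation}

Two normalized solutions are related by $\F'=\alpha\F+\beta\F^*$, with $|\alpha|=\cosh r$ and $|\beta|=\sinh r$. Their relative occupation number is
\begin{equation}\label{n}
n=\sinh^2r=|\F\dot\F'-\dot\F\F'|^2\,.
\end{equation}
We shall read $r$ from the real solutions $X=c\F+c^*\F^*$. For these, $(\F,X)=c$ and $(\F',X)=\alpha^*c-\beta^*c^*$. Therefore, as $X\neq0$ varies,
\begin{equation}\label{range}
\frac{|(\F',X)|^2}{|(\F,X)|^2}\quad\text{fills the interval}\quad[e^{-2r},e^{2r}]\,.
\end{equation}

By a \emph{rest function} we mean any non-zero solution $u$ of Eq.~(\ref{mode}) with $p=0$. The conditions of Ref.~\cite{C} require a second order contact with $e^{-i\hat mt}$ at $t_0$. Up to a constant factor they select the rest function $u_{t_0}$ defined by
\begin{equation}\label{rest}
u_{t_0}(t_0)=1\,,\quad \dot u_{t_0}(t_0)=-i\hat m(t_0)\,,\qquad
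\hat m=\begin{cases}|\Omega|&\text{if }\Omega^2\ge0\,,\\ i|\Omega|&\text{if }\Omega^2<0\,.\end{cases}
\end{equation}
Since $(u_{t_0},u_{t_0})=2\re\hat m(t_0)$, this function can be normalized only in the tardyonic domain $D_t^+=\{t\,|\,\Omega(t)^2>0\}$. For $t_0,t\in D_t^+$ we denote by $n_0(t_0,t)$ the number (\ref{n}) of the two normalized rest functions. This is the quantity studied in Ref.~\cite{C}.

There the normalized rest function is written as $c_1\phi_0+c_2\phi_0^*$, for some family of normalized solutions $\phi_p$, and the other modes are taken to be
\begin{equation}\label{old}
\F_p=c_1\phi_p+c_2\phi_p^*\,.
\end{equation}
The result depends on the family $\phi_p$. For any such family the occupation number equals $n_0(t_0,t)$ at all momenta, so the created density is zero or infinite. It is the rule (\ref{old}) that we replace.

\section{Hadamard rest frame vacua}

We fix once and for all a smooth window $w\ge0$, of compact support in $D_t$, with $\int w\,dt=1$. The same window is used for all preparation times, which need not lie in its support.

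Let $u$ be a rest function and $f_0=u/(2\pi a)^{3/2}$. The transition current between $f_{\vec p}$ and the antiparticle mode $f_0^*$ is $j_\mu=i(f_0\partial_\mu f_{\vec p}-f_{\vec p}\,\partial_\mu f_0)$. Summing the squared moduli of the components of $(2\pi a)^3j_\mu$ in the comoving orthonormal frame, and averaging in time, we obtain
\begin{equation}\label{J}
J_u[\F]=\int dt\,w\Big(|u\dot\F-\dot u\F|^2+\frac{p^2}{a^2}\,|u\F|^2\Big)\,.
\end{equation}
Let $\F_p^u$ be the normalized solution of momentum $p$ which minimizes $J_u$. It is unchanged when $u$ is multiplied by a constant. \emph{We define the r.f.v. prepared at $t_0$ as the family $\F_p^u$ with $u=u_{t_0}$.} In this section $u$ is kept arbitrary, since real rest functions will be needed later.

To see that the minimum exists, we introduce the symmetric bilinear form
\begin{equation}\label{Q}
Q(\F,\G)=\int dt\,w\Big[|u|^2\dot\F\dot\G-\re(u^*\dot u)(\F\dot\G+\dot\F\G)+\Big(|\dot u|^2+\frac{p^2}{a^2}|u|^2\Big)\F\G\Big].
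\end{equation}
Expanding the square in Eq.~(\ref{J}) gives
\begin{equation}\label{JQ}
J_u[\F]=Q(\F^*,\F)-\tfrac12(u,u)(\F,\F)\,.
\end{equation}
For $p>0$ and real $X\ne0$ we have $Q(X,X)=J_u[X]>0$, because $u$ and $X$ have isolated zeros. Take any normalized solution $\phi$ of momentum $p$ and put
\begin{equation}\label{AB}
A=Q(\phi^*,\phi)\,,\qquad B=Q(\phi,\phi)\,.
\end{equation}
Positivity on $X=c\phi+c^*\phi^*$ means that $A>|B|$. For $\F=c_1\phi+c_2\phi^*$, with $c_1=\cosh r$ and $|c_2|=\sinh r$, we find
\[
Q(\F^*,\F)=A\cosh2r+2\re(Bc_1c_2^*)\ge A\cosh2r-|B|\sinh2r\,.
\]
As in Ref.~\cite{O}, the minimum is attained only for
\begin{equation}\label{c12}
c_1=\sqrt{\frac{A+\Delta}{2\Delta}}\,,\qquad c_2=-\frac{B}{\sqrt{2\Delta(A+\Delta)}}\,,\qquad\Delta=\sqrt{A^2-|B|^2}\,,
\end{equation}
and its value is $\Delta$. Thus $\F_p^u$ exists and is unique up to a phase. Choosing $\phi=\F_p^u$ we must get $B=0$ and $A=\Delta$, so that
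\begin{equation}\label{key}
J_u[X]=2\Delta\,|(\F^u_p,X)|^2\qquad\text{for every real solution }X\,.
\end{equation}
In Minkowski spacetime $u_{t_0}=e^{-im(t-t_0)}$, and the integrand of $B$ vanishes for $\phi\propto e^{-iEt}$ with $E^2=p^2+m^2$. We recover the usual vacuum for any window and any $m\ge0$.

We turn to small momenta. Let $X_1,X_2$ be the solutions of momentum $p$ with Cauchy data $(1,0)$ and $(0,1)$ at some time $t_*$. They are entire functions of $p^2$, and so is the matrix $q_{ij}=Q(X_i,X_j)$. By Eq.~(\ref{key}), the values of $\F=\F^u_p$ and $\dot\F$ at $t_*$ obey
\begin{equation}\label{qij}
q_{11}=2\Delta|\dot\F|^2\,,\qquad q_{12}=-2\Delta\re(\F^*\dot\F)\,,\qquad q_{22}=2\Delta|\F|^2\,.
\end{equation}
Since $\im(\F^*\dot\F)=-\frac12$, we obtain the analogue of the commutator formula of Ref.~\cite{BN},
\begin{equation}\label{Gram}
\F_p^u=\frac{q_{22}X_1-(q_{12}+i\Delta)X_2}{\sqrt{2\Delta\,q_{22}}}\,,\qquad\Delta=\sqrt{\det q}\,.
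\end{equation}

At $p=0$ the integrand of Eq.~(\ref{J}) is $w$ times the squared modulus of a constant Wronskian. For $u=u_{t_0}$ and $t_*=t_0$ this gives $J_u[X]=|\dot X+i\hat mX|^2$, evaluated at $t_0$. Hence $q_{22}\to1$, $q_{12}\to-\im\hat m$ and $\Delta\to\re\hat m$ as $p\to0$, and
\begin{equation}\label{lim}
\lim_{p\to0}\sqrt{2\Delta}\,\F_p^{u_{t_0}}=u_{t_0}\,,
\end{equation}
together with the time derivatives. For $t_0\in D_t^+$ these are the three rest frame conditions of Ref.~\cite{C}, up to the phase $e^{-i\hat mt_0}$. At the other times the modes remain normalized for $p>0$ and approach the rest function after rescaling.

For uniform estimates we scale $u$ so that $|u(t_*)|^2+|\dot u(t_*)|^2=1$, which confines it to a compact set. The trace of $q$ is continuous, equal to $1$ at $p=0$ and positive for $p>0$. It therefore lies between two positive constants for $0\le p\le1$. Furthermore, $q$ is bounded below by $p^2$ times the matrix $\int dt\,w\,a^{-2}|u|^2X_iX_j$, which is continuous and positive definite, also at $p=0$. One eigenvalue of $q$ is thus at least a positive constant and the other is at least a constant times $p^2$. So $\Delta\ge{\rm const}\cdot p$, and Eq.~(\ref{qij}) gives
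\begin{equation}\label{IR}
|\F_p^u|^2+|\dot\F_p^u|^2\le\frac{C}{p}\,,\qquad0<p\le1\,,
\end{equation}
uniformly in $u$ and on compact time intervals. The integral (\ref{W}) has no infrared divergence.

For large momenta we use the Appendix. For each $N$ it provides normalized solutions which satisfy, on compact time intervals,
\begin{equation}\label{WKB}
\phi_p=p^{-1/2}\big[e^{-ipt_c}b_p+O(p^{-N})\big]\,,\qquad
\dot\phi_p=p^{1/2}\big[e^{-ipt_c}\tilde b_p+O(p^{-N})\big]\,.
\end{equation}
The functions $b_p,\tilde b_p$ and each of their time derivatives are bounded uniformly in $p$, and $|b_p|^2\to a/2$. By Eq.~(\ref{JQ}) we have $A=\frac12(J_u[\phi_p]+J_{u^*}[\phi_p])$, so the last term of Eq.~(\ref{J}) gives $A\ge{\rm const}\cdot p$. On the other hand,
\[
B=p\int dt_c\,e^{-2ipt_c}g_p(t_c)+O(p^{1-N})\,,
\]
where $g_p$ is supported in the window and has uniformly bounded derivatives. Integrating by parts $N$ times we get $B/A=O(p^{-N})$. Hence
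\begin{equation}\label{UV}
c_2=O(p^{-N})\,,\qquad c_1=1+O(p^{-2N})\,,
\end{equation}
uniformly in $u$. Up to a phase, $\F_p^u$ itself has the form (\ref{WKB}) for every $N$.

The Hadamard property now follows from Radzikowski's criterion \cite{Rad}, in the form given in Sec.~6 of Ref.~\cite{SVW}. In the conformal chart consider the $L^2(\mathbb R^3)$-valued distribution $\Psi(h)(\vec p)=\int d^4x\,h\,f_{\vec p}$. It solves the field equation, so its wave front set lies in the null cone. The criterion says that the state is Hadamard if this set lies in the same half of the cone as for the Minkowski vacuum. It suffices, therefore, to show that $\|\Psi(he^{-ik_0t_c-i\vec k\cdot\vec x})\|$ decays faster than any power of $k=|\vec k|$ in the cone $0<k_0<2k$, for test functions $h=h_0(t_c)h_1(\vec x)$. Up to a constant this vector is
\[
\hat h_1(\vec k-\vec p\,)\int dt_c\,h_0\,a^{-3/2}\F^u_p\,e^{-ik_0t_c}\,.
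\]
In the region $|\vec p-\vec k|\ge k/2$ its norm decays rapidly, because $\hat h_1$ does and $|\F_p^u|^2\le C/p$ for all $p$. In the remaining region $p+k_0\ge p\ge k/2$. There Eq.~(\ref{WKB}) and integration by parts show that the time integral is $O(k^{-N})$ for every $N$, while $\hat h_1$ is square integrable.

We have proved our first result. \emph{For any smooth scale factor, any $m\ge0$, any $t_0\in D_t$ and any window, the r.f.v. exists, is unique and is an infrared finite Hadamard state. Its rest limit is given by Eq.~(\ref{lim}).}

\section{Particle creation and stability}

Let $n_p(t_0,t)$ be the number (\ref{n}) for the modes of momentum $p$ of the vacua prepared at $t_0$ and $t$. The number of particles created per unit comoving volume is
\begin{equation}
\N(t_0,t)=\int\frac{d^3p}{(2\pi)^3}\,n_p(t_0,t)\,.
\end{equation}
Denote by $\sinh^2R_p$ the largest occupation number between $\F_p^u$ and $\F_p^{u'}$ when $u,u'$ run over all rest functions. By compactness it is finite and continuous for $p>0$. We estimate it by Eqs.~(\ref{n}) and (\ref{IR}) at small $p$. At large $p$ we use $|\beta|=|c_1c_2'-c_2c_1'|$ and Eq.~(\ref{UV}). This gives
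\begin{equation}\label{R}
\sinh^2R_p\le C_N\,p^{-2}(1+p)^{-N}\qquad\text{for every }N\,.
\end{equation}
Consequently the constants
\begin{equation}
\gamma=\int\frac{d^3p}{(2\pi)^3}\tanh^2R_p\,,\qquad\bar\N=\int\frac{d^3p}{(2\pi)^3}\sinh^2R_p
\end{equation}
are finite. They depend only on $a$, $m$ and $w$.

Now let $u,u'$ be normalized rest functions. Let $r_0$ be their Bogolyubov parameter and $r_p$ that of $\F_p^u,\F_p^{u'}$. We choose the phases so that $u'=u\cosh r_0+u^*\sinh r_0$. Writing $u=Y_1+iY_2$, with real rest functions $Y_1,Y_2$, we have $u'=e^{r_0}Y_1+ie^{-r_0}Y_2$. On the real solutions of momentum $p$, therefore,
\begin{equation}\label{lin}
J_u=J_{Y_1}+J_{Y_2}\,,\qquad J_{u'}=e^{2r_0}J_{Y_1}+e^{-2r_0}J_{Y_2}\,.
\end{equation}
By Eqs.~(\ref{key}) and (\ref{range}), the ratio $J_{Y_1}/J_{Y_2}$ fills an interval $[x,e^{4\rho}x]$ with $x>0$ and $0\le\rho\le R_p$. For the same reason, the maximum of $J_{u'}/J_u$ divided by its minimum is $e^{4r_p}$. According to Eq.~(\ref{lin}), $J_{u'}/J_u$ is a non-decreasing function of $J_{Y_1}/J_{Y_2}$. Putting $\lambda=e^{4r_0}$, $\mu=e^{4\rho}$ and $s=\lambda\mu x+1/x$, we obtain
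\[
e^{4r_p}=\frac{(\lambda\mu x+1)(x+1)}{(\mu x+1)(\lambda x+1)}
=\frac{s+\lambda\mu+1}{s+\lambda+\mu}
\le\bigg(\frac{\sqrt{\lambda\mu}+1}{\sqrt\lambda+\sqrt\mu}\bigg)^2\,.
\]
The last step uses $\lambda\mu+1\ge\lambda+\mu$ and $s\ge2\sqrt{\lambda\mu}$. This inequality is equivalent to $\tanh r_p\le\tanh\rho\,\tanh r_0$, and so
\begin{equation}\label{contr}
\tanh r_p\le\tanh R_p\,\tanh r_0\,.
\end{equation}
The computation is the one behind Birkhoff's theorem \cite{Bir}, whose hyperbolic tangent form is discussed in Ref.~\cite{CF}. In particular $r_p\le r_0$, so we may multiply Eq.~(\ref{contr}) by $\cosh r_p\le\cosh r_0$ to get $n_p\le n_0\tanh^2R_p$.

There is also a lower bound. Set $\zeta_p=\dot\F^u_p/\F^u_p$ at $t_*$, so that $\im\zeta_p<0$ and Eq.~(\ref{n}) becomes
\[
n_p=\frac{|\zeta_p-\zeta_p'|^2}{4\im\zeta_p\,\im\zeta_p'}\,.
\]
By Eq.~(\ref{Gram}) the map $\zeta_0\mapsto\zeta_p$ is jointly smooth in $\zeta_0$ and $p\ge0$, and it is the identity at $p=0$. If the times stay in a compact subset of $D_t^+$, then $\zeta_0$ stays in a closed disc inside the lower half-plane. For $p$ below some $p_1>0$, on this disc the differential of the map is within $\frac12$ of the identity and $|\im\zeta_p|\le2|\im\zeta_0|$. Hence $|\zeta_p-\zeta_p'|\ge\frac12|\zeta_0-\zeta_0'|$ and $n_p\ge n_0/16$ for $p<p_1$.

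This is our second result. \emph{For all $t_0,t\in D_t$ the spectrum $n_p$ decays faster than any power of $p$, and $\N(t_0,t)\le\bar\N$. For $t_0,t\in D_t^+$ it tends to $n_0(t_0,t)$ as $p\to0$, and}
\begin{equation}\label{main}
n_p(t_0,t)\le n_0(t_0,t)\tanh^2R_p\,,\qquad\N(t_0,t)\le\gamma\,n_0(t_0,t)\,.
\end{equation}
\emph{On each compact subset of $D_t^+$ one also has $\N\ge\gamma'n_0$ with some $\gamma'>0$.} Thus the spectrum has a strict maximum at rest unless it vanishes identically. The number $n_0$, used in Ref.~\cite{C} as a measure of the created density, now bounds a finite density from both sides.

We call the r.f.v. stable if it is the same for all $t_0\in D_t$. If $\Omega^2$ is constant, the functions $u_{t_0}=e^{-i\hat m(t-t_0)}$ are proportional to each other and the vacuum is stable.

Conversely, assume stability, and fix $u=u_{t_0}$ and another time $t$. By Eq.~(\ref{key}) the matrices $q$ of $u$ and $u_t$ are proportional for each $p>0$. Dividing by their traces and letting $p\to0$, we see that the real quadratic forms
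\[
|u(t)\dot X-\dot u(t)X|^2\qquad\text{and}\qquad|\dot X+i\hat m(t)X|^2
\]
in $(X,\dot X)$ are positive multiples of each other. Hence $u(t)\ne0$, and $\zeta(t)=\dot u(t)/u(t)$ has the same real part and modulus as $-i\hat m(t)$. Neither has a positive imaginary part, because $-2|u|^2\im\zeta=(u,u)\ge0$. So $\zeta=-i\hat m$ and $\zeta^2=-\Omega^2$ at all times. The equation $\dot\zeta+\zeta^2+\Omega^2=0$ then forces $\zeta$ and $\Omega^2$ to be constant.

With Eq.~(\ref{Om}) we reach our third result. \emph{For any mass and window, the r.f.v. is stable if and only if the pressure $P$ is constant.} In that case $a^{3/2}$ solves a linear equation with constant coefficients. Up to time translation, time reversal and a constant factor, the complete list of scale factors is
\begin{equation}\label{list}
1\,,\quad e^{\omega t}\,,\quad t^{2/3}\,,\quad\sinh^{2/3}\tfrac{3\omega t}{2}\,,\quad\cosh^{2/3}\tfrac{3\omega t}{2}\,,\quad\sin^{2/3}\tfrac{3\omega t}{2}\,.
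\end{equation}

\section{Instantaneous vacua}

One might wish to drop the window and fix the vacuum from the geometry at $t_0$ alone, as in Ref.~\cite{ANA} but to all orders. The theorem of Fewster and Verch against natural states \cite{FV} does not forbid this, since a preferred time slice is given here. We show that another obstruction arises.

Fix $m$ and $t_0$, and let $\sigma=\ln a$ range over the Fr\'echet space $C^\infty(D_t)$. Consider any rule which assigns a Hadamard vacuum to each $\sigma$, and its equal-time correlations
\begin{equation}
W_\sigma(h)=\int d^3x\,h(\vec x)\,W(t_0,\vec x;t_0,0)\,.
\end{equation}
Here $h$ belongs to the Fr\'echet space of smooth functions supported in the closed unit ball. We call the rule \emph{instantaneous} if $W_\sigma=W_{\tilde\sigma}$ whenever $\sigma=\tilde\sigma$ near $t_0$.

Assume that the rule is instantaneous and that each $W_\sigma(h)$ is continuous in $\sigma$. Assume also that, for all $\sigma$, $v\in C^\infty(D_t)$ and $h$, the function $\epsilon\mapsto W_{\sigma+\epsilon v}(h)$ is H\"older continuous at $\epsilon=0$, with an exponent which may depend on $\sigma,v,h$. Then the sets
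\[
E_K=\big\{(\sigma,v,h):\ |W_{\sigma+\epsilon v}(h)-W_\sigma(h)|\le K\epsilon^{1/K}\ \text{ for }0<\epsilon\le1/K\big\}\,,
\]
$K=1,2,\dots$, cover the product space. They are closed, since $W_\sigma(h)$ is jointly continuous by the Banach-Steinhaus theorem. By Baire's theorem one of them contains a product $U\times U'\times U''$ of non-empty open sets.

Fix $\sigma\in U$ and $v\in U'$. For some integer $l_0\ge0$, the set $U'$ contains $v+e$ whenever $e$ is small enough in the $C^{l_0}$ norm. Choose an even $l>l_0$ and a test function $\theta$ equal to $1$ near zero. The functions
\[
e_j(t)=j\,(t-t_0)^l\,\theta\Big(\frac{t-t_0}{\delta_j}\Big)
\]
have $C^{l_0}$ norms of order $j\delta_j^{\,l-l_0}$, so $v+e_j\in U'$ for sufficiently small $\delta_j$. Near $t_0$ we have $\sigma+(v+e_j)/j=\tilde\sigma+v/j$, where $\tilde\sigma=\sigma+(t-t_0)^l$. Taking $\epsilon=1/j$ with $j\ge K$ gives
\[
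|W_{\tilde\sigma+v/j}(h)-W_\sigma(h)|\le Kj^{-1/K}\,,\qquad h\in U''\,.
\]
In the limit $j\to\infty$ we find $W_{\tilde\sigma}(h)=W_\sigma(h)$ on $U''$ and, by linearity, for all $h$.

Two Hadamard two-point functions on the same spacetime differ by a smooth function \cite{Wald,Rad}. Hence the equal-time correlations of our r.f.v. on the spacetimes $\sigma$ and $\tilde\sigma$ differ by a distribution which is smooth near $\vec x=0$. By Eqs.~(\ref{UV}) and (\ref{jet}), its Fourier transform is locally integrable and behaves at infinity as a non-zero real multiple of $p^{-l-1}$. Apply the $l$-th power of the Laplacian to this distribution and test it on normalized Gaussians shrinking to the origin. Smoothness keeps the result bounded, whereas in momentum space it diverges by monotone convergence. This is a contradiction.

Our fourth result follows. \emph{For any instantaneous rule which yields Hadamard vacua, some smeared correlation is either discontinuous in the metric or fails to be H\"older continuous, and thus differentiable, along a line $\sigma+\epsilon v$.}

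The r.f.v. of Sec.~3 has no such defect for $t_0\in D_t^+$. With $u=u_{t_0}$ and $t_*=t_0$ we have $|\F^u_p(t_0)|^2=q_{22}/2\Delta$, and Eq.~(\ref{JQ}) gives $\Delta\ge\hat m(t_0)>0$. By Duhamel's formula, $q$ and its variation with $\sigma$ are polynomially bounded in $p$, locally uniformly in $\sigma$. So $W_\sigma(h)$ is continuous and can be differentiated under the momentum integral.

\section{Applications}

When a solution $\phi_p$ is known, the r.f.v. follows from the two integrals (\ref{AB}) and Eq.~(\ref{c12}). Before turning to examples, we explain how the old rule (\ref{old}) arises as a limit.

Let $(u,u)=1$, so that $\Delta\ge\frac12$ by Eq.~(\ref{JQ}). If a normalized solution $\F$ has occupation number $n$ relative to $\F_p^u$, then
\begin{equation}\label{trial}
J_u[\F]=\Delta(1+2n)-\tfrac12\ge n\,.
\end{equation}
Suppose that, as $t\to\infty$, we have $a\to\infty$, the functions $\phi_0,\dot\phi_0$ stay bounded, and $\phi_p-\phi_0$ tends to zero together with its derivative. For the function (\ref{old}), the bracket in Eq.~(\ref{J}) then tends to zero. Replacing $w(t)$ by $w(t-T)$, we conclude from Eq.~(\ref{trial}) that $\F_p^u$ tends to (\ref{old}) as $T\to\infty$, at fixed $p$ and up to a phase. As we shall see, both vacua computed in Ref.~\cite{C} are limits of this kind.

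\subsection{de Sitter expanding universe}

For $a=e^{\omega t}$ we have $\Omega^2=m^2-\frac94\omega^2$, so the r.f.v. is stable for every mass. We may insert in Eq.~(\ref{AB}) the Bunch-Davies modes and the rest function
\begin{equation}
\phi_p=\frac{K_\nu(ipt_c)}{\sqrt{\pi\omega}}\,,\qquad u=e^{\nu\omega t}\,,\qquad\nu=-\frac{i\hat m}{\omega}\,.
\end{equation}

For $m>\frac32\omega$ put $\kappa=\hat m/\omega$. Up to a phase, the modes of Ref.~\cite{C} are given in terms of a Bessel function by
\begin{equation}\label{out}
\frac{\Gamma(1+i\kappa)}{\sqrt{2\hat m}}\Big(\frac p{2\omega}\Big)^{-i\kappa}{\rm J}_{i\kappa}(-pt_c)\,.
\end{equation}
They approach $e^{-i\hat mt}/\sqrt{2\hat m}$ as $t\to\infty$, together with their derivatives, so they are the late window limit of ours. They contain $(e^{2\pi\kappa}-1)^{-1}$ Bunch-Davies quanta at every momentum, and thus define one of the non-Hadamard $\alpha$-vacua \cite{Al}. Any compactly supported window gives instead a stable Hadamard vacuum with the same rest limit.

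The window breaks the symmetry $(t,\vec x)\to(t+s,e^{-\omega s}\vec x)$, and this cannot be avoided. Up to phases, the modes of an invariant vacuum are combinations of ${\rm J}_{\pm i\kappa}(-pt_c)$ with constant coefficients. The rest frame conditions exclude ${\rm J}_{-i\kappa}$ and lead back to Eq.~(\ref{out}).

For $m\le\frac32\omega$, where Ref.~\cite{C} obtains no vacuum, the function $u$ is real and
\begin{equation}
B=\int dt\,w\,e^{2\nu\omega t}\Big[(\dot\phi_p-\nu\omega\phi_p)^2+\frac{p^2}{a^2}\,\phi_p^2\Big]\,.
\end{equation}
The coefficient $A$ is the same integral with squared moduli. For $m^2=2\omega^2$ we have $\nu=\frac12$ and $\phi_p\propto\sqrt a\,e^{-ipt_c}$, so the bracket vanishes. The r.f.v. is then exactly the Bunch-Davies vacuum, for every window. For $m=0$ we have $u=a^{3/2}$, and Eq.~(\ref{J}) is proportional to the energy density of the mode averaged with the weight $wa^6$. In this special case the r.f.v. is a massless state of low energy of Ref.~\cite{BN}.

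\subsection{Milne-type spatially flat FLRW spacetime}

For $a=\omega t$ and $m>0$ one has \cite{C}
\begin{equation}
\Omega^2=m^2-\frac3{4t^2}\,,\qquad\phi_p=\sqrt{\frac t\pi}\,K_\nu(imt)\,,\qquad\nu^2=1-\frac{p^2}{\omega^2}\,,
\end{equation}
and $D_t^+=(t_m,\infty)$ with $t_m=\sqrt3/2m$. The leading behavior of $K_\nu$ at large argument does not depend on $\nu$. So here too the vacua of Ref.~\cite{C} are the late window limits of ours.

In that limit the spectrum is flat. Its height $n_0(t_0,t)$ diverges as $t_0\to t_m$ at fixed $t>t_m$, because the norm of $u_{t_0}$ tends to zero. For a fixed window, in contrast, the modes (\ref{Gram}) depend continuously on $t_0$ throughout $(0,\infty)$. By Eq.~(\ref{R}) and dominated convergence, $\N(t_0,t)$ is continuous across $t_m$. It stays below $\bar\N$ even for preparation times arbitrarily close to the singularity.

The late time suppression can be bounded by an argument of the type used in Ref.~\cite{Vis}. For a real rest function $X$ and $t>t_m$, the quantity $\mathcal E=(\dot X^2+\hat m^2X^2)/2\hat m$ equals $|(u_t,X)|^2/(u_t,u_t)$. The equation of motion gives $|d\ln\mathcal E/dt|\le d\ln\hat m/dt$. For $t>t_0>t_m$, Eq.~(\ref{range}) then implies $e^{2r_0}\le\hat m(t)/\hat m(t_0)\le m/\hat m(t_0)$. From Eq.~(\ref{main}) we obtain
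\begin{equation}
\sup_{t>t_0}\N(t_0,t)\le\gamma\,\frac{[m-\hat m(t_0)]^2}{4m\,\hat m(t_0)}\sim\frac{9\gamma}{256\,(mt_0)^4}\qquad(t_0\to\infty)\,.
\end{equation}

\subsection{Dust universes}

The third and fourth entries of the list (\ref{list}) describe dust with a cosmological constant $\Lambda=0$ and $\Lambda=3\omega^2$, respectively. Here $P=-\Lambda/8\pi G$, so the r.f.v. is stable, with
\begin{equation}
\hat m^2=m^2-\tfrac34\Lambda\,.
\end{equation}
In the Einstein-de Sitter universe the rest energy is exactly $m$. The scalar curvature of these spacetimes has a nowhere vanishing time derivative, so every Killing vector is tangent to the time slices and there is no conserved energy. They are counterexamples to the stability criterion of Ref.~\cite{C}, also when its own rule (\ref{old}) is used.

The special role of dust was noticed by Parker \cite{P} and, for $\Lambda\neq0$, by Parker and Raval \cite{PR}, who found no c.p.c. in the limit of large mass. For the r.f.v. the statement holds at every mass and momentum, and the list (\ref{list}) is exhaustive.

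\section{Concluding remarks}

The separation of frequencies at rest can be extended to a Hadamard vacuum on every smooth spatially flat FLRW spacetime. The extension covers the light and massless fields and the tachyonic epochs, since a rest function of null norm still determines normalized modes at every non-zero momentum. The c.p.c. computed in Ref.~\cite{C} becomes the maximum of a rapidly decreasing spectrum, and stability is governed by the pressure.

The price is the window. The modes at $p>0$, and hence the value of the density $\N$, depend on it, and our bounds compare vacua defined with the same window. The rest limit, the peak $n_0$ of the spectrum, the Hadamard property and the stability criterion do not depend on it. Section~5 shows that some non-locality in time is necessary if a Hadamard vacuum is to respond differentiably to the metric, but it does not single out a window. Whether a model of the measuring apparatus can do so remains open.

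\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Large momentum expansion}

With primes denoting here $d/dt_c$, the function $\chi=\F/\sqrt a$ satisfies
\begin{equation}\label{chi}
\chi''+(p^2+V)\chi=0\,,\qquad V=a^2(m^2-\ddot\sigma-2\dot\sigma^2)\,,\qquad\sigma=\ln a\,.
\end{equation}
Following the standard WKB procedure we put $z=p+\sum_{k=1}^Nz_kp^{-k}$, where
\begin{equation}\label{rec}
2z_1=V\,,\qquad2z_{k+1}=-iz_k'-\sum_{j=1}^{k-1}z_jz_{k-j}\,.
\end{equation}
Then $z^2+iz'=p^2+V+O(p^{-N})$ on compact intervals. For large $p$ the function
\begin{equation}
\tilde\chi=[2\re z(t_*)]^{-1/2}\exp\Big(-i\int_{t_c(t_*)}^{t_c}z\,dt_c\Big)
\end{equation}
has normalized Cauchy data at $t_*$ and solves Eq.~(\ref{chi}) up to $O(p^{-N-1/2})$. Let $\chi$ be the exact solution with the same data. Duhamel's formula with the kernel $p^{-1}\sin p(t_c-s)$, followed by Gronwall's inequality, gives
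\[
\chi-\tilde\chi=O(p^{-N-3/2})\,,\qquad\chi'-\tilde\chi'=O(p^{-N-1/2})\,.
\]
Hence $\phi_p=\sqrt a\,\chi$ has the form (\ref{WKB}).

By induction in Eq.~(\ref{rec}),
\[
z_k=-\frac12\Big(-\frac i2\Big)^{k-1}a^{k+1}\,\frac{d^{k+1}\sigma}{dt^{k+1}}+\text{terms with lower derivatives of }\sigma\,.
\]
Take $t_*=t_0$, an even $l\ge2$ and $N>l$. Replacing $\sigma$ by $\tilde\sigma=\sigma+(t-t_0)^l$ leaves $a,z_1,\dots,z_{l-2}$ unchanged at $t_0$, and shifts $z_{l-1}(t_0)$ by a real number $\delta\neq0$. Since $|\phi_p|^2=a/(2\re z)$ at $t_0$, we obtain
\begin{equation}\label{jet}
|\phi_p(t_0)|^2_{\tilde\sigma}-|\phi_p(t_0)|^2_{\sigma}=-\tfrac12\,a(t_0)\,\delta\,p^{-l-1}+O(p^{-l-2})\,.
\end{equation}
By Eq.~(\ref{UV}) the same formula holds for the modes $\F_p^u$.

\end{document}
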